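\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\EE{\mathcal{E}}
\def\OO{\mathcal{O}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dom}{dom}

\title{On the number of inverse semigroups of partial permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symmetric inverse monoid $I_n$ consists of all bijections between subsets of an $n$-element set. Cameron--Gadouleau--Mitchell--P\'eresse asked how many inverse subsemigroups it has, and Gray asked how many generators such a subsemigroup can require. Put $M=\binom{n}{\lfloor n/2\rfloor}$. We show that the number of inverse subsemigroups is $2^{(1/64+o(1))n^2M}$, and that the largest number of generators required is $(n/4+O(\log n))M$. Both results come from an LYM-type inequality for the action of an inverse semigroup on subsets.
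\end{abstract}

\section{Introduction}

A \emph{partial permutation} of $[n]$ is a bijection between two subsets of $[n]$. Under composition these maps form the \emph{symmetric inverse monoid} $I_n$, and a non-empty subset of $I_n$ closed under composition and inversion is an \emph{inverse subsemigroup}. By the Wagner--Preston theorem every finite inverse semigroup arises in this way, just as every finite group is a subgroup of some $S_n$.

For groups, the basic quantitative questions have been answered. Pyber \cite{pyber} showed in 1993 that $S_n$ has $2^{O(n^2)}$ subgroups, and predicted the constant in the exponent. His prediction was recently confirmed.

\begin{thm}[Roney-Dougal--Tracey \cite{rdt}]\label{rdt}
There is a constant $\beta$ such that for all $m\geq 2$ the number of subgroups of $S_m$ is at least $2^{m^2/16}$ and at most $2^{m^2/16+\beta m^{3/2}}$.
\end{thm}

Generation was understood earlier. A subset of a group is \emph{independent} if none of its elements lies in the subgroup generated by the others.

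\begin{thm}[McIver--Neumann \cite{mn}, Whiston \cite{whiston}]\label{mnw}
Every subgroup of $S_m$ can be generated by $\max\{2,\lfloor m/2\rfloor\}$ elements. Every independent subset of $S_m$ has at most $m-1$ elements.
\end{thm}

Write $d(S)$ for the least number of elements that generate $S$ as a semigroup. Gray \cite{gray} extended the McIver--Neumann bound to inverse semigroups generated by maps whose domains all have the same size, and asked \cite[Open Problem 3]{gray} for the maximum of $d(S)$ over all inverse subsemigroups $S$ of $I_n$. Cameron--Gadouleau--Mitchell--P\'eresse \cite{cgmp}, in their study of chains of subsemigroups, raised the question of counting the inverse subsemigroups of $I_n$.

Throughout, $M=\binom{n}{\lfloor n/2\rfloor}$ and logarithms are to base $2$. Subsemigroups consisting of idempotents correspond to intersection-closed families of sets, and Alekseev \cite{alekseev} proved that there are $2^{(1+o(1))M}$ of these. Many more examples are obtained by placing an arbitrary permutation group on every set of size $\lceil n/2\rceil$ and adding all maps with smaller domain. On the other hand, applying Theorems \ref{rdt} and \ref{mnw} separately to each of the $2^n$ subsets gives upper bounds on $d(S)$, and on the logarithm of the count, that exceed this construction by a factor of order $\sqrt n$. We are not aware of better bounds in the literature. We prove that the construction is asymptotically optimal for both problems.

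\begin{thm}\label{maincount}
The number $\iota(n)$ of inverse subsemigroups of $I_n$ satisfies
$$\log\iota(n)=\left(\frac{n^2}{64}+O\big(n^{3/2}\log n\big)\right)M.$$
\end{thm}

Call $X\subseteq I_n$ \emph{independent} if no $x\in X$ lies in the inverse subsemigroup generated by $X\setminus\{x\}$.

\begin{thm}\label{maingen}
\begin{enumerate}[(i)]
\item The maximum of $d(S)$ over all inverse subsemigroups $S$ of $I_n$ is $\left(\frac n4+O(\log n)\right)M$.
\item The maximum size of an independent subset of $I_n$ is $\left(\frac n2+O(\log n)\right)M$.
\end{enumerate}
\end{thm}

Part (i) answers Gray's question up to a relative error of $O(\log n/n)$; we do not determine the exact value. The proof of Theorem \ref{maincount} also shows that a typical inverse subsemigroup resembles the construction.

\begin{thm}\label{typical}
Fix $0<\eps<1/2$. Almost every inverse subsemigroup of $I_n$ has $(1+o(1))M$ maximal subgroups $G$ such that $G$ is a whole $\mathcal D$-class, its domain has size within $\eps\sqrt n$ of $n/2$, and it moves at least $(1/2-\eps)n$ points.
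\end{thm}

We use Theorems \ref{rdt} and \ref{mnw} only as stated, and the rest of the argument is combinatorial. If a permutation of a set $A$ moves the point $x$, then its restriction carries $A\setminus\{x\}$ to a different set. The groups on these two smaller sets are then conjugate and cannot be chosen separately. One therefore expects the sets carrying freely chosen groups to behave like an antichain, and we make this precise with a random maximal chain, in the manner of Lubell \cite{lubell} and Kleitman \cite{kleitman}. The quantity we bound is analogous to the number of edges leaving an up-set in the cube, which is at most $\lceil n/2\rceil M$ (see O'Neil \cite{oneil}).

The obstacle is that nothing here is monotone. The orbit of a set can shrink when a point is deleted, and sets in non-trivial orbits still carry some freedom. We control both effects by counting triples $B,B',B\cup B'$ and $A,A',A\cap A'$ from the side on which the co-degree is one. This asymmetry of union triples is what Balogh and Wagner \cite{bw} exploit in their rooted hypergraphs, although we do not need their container theorem.

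Section \ref{lymsection} contains the LYM-type inequality. In Section \ref{sharpsection} we sharpen it by discounting the maps that come from larger sets. Section \ref{mainsection} deduces the three theorems above.

\section{An LYM inequality for orbits of subsets}\label{lymsection}

Maps are written on the right, and $1_A$ is the identity map on $A$. We assume that $n$ is large, and we fix an inverse subsemigroup $S$ of $I_n$. No implied constant depends on $S$.

\begin{defin}
A \textbf{local map} is a restriction of an element of $S\cup\{1_{[n]}\}$ to a subset of its domain. The \textbf{orbit} of $A\subseteq[n]$ is the family of images of the local maps with domain $A$, and $s(A)$ is its size. The local maps from $A$ onto $A$ form a group $G_A\leq\Sym(A)$, and $m(A)$ is the number of points that this group moves.
\end{defin}

Local maps are closed under composition and inversion. So the orbits partition the subsets of $[n]$, and $s$ and $m$ are constant on each orbit. In particular, $\sum_A m(A)/s(A)$ is the total number of moved points when one group is taken from every orbit. This is the sum that we wish to bound.

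Only sets near the middle layer will matter. Let
$$J=\{k_0,\ldots,k_1\}=\Big\{k\in\mathbb Z:|k-n/2|\leq\sqrt{n\log n}\Big\},\qquad w=|J|+1=O\big(\sqrt{n\log n}\big).$$
By Hoeffding's inequality,
\begin{equation}\label{tail}
|\{A\subseteq[n]:|A|\notin J\}|\leq 2^{n+1}/n^2.
\end{equation}
We will also use that $M=\Theta(2^n/\sqrt n)$ and $\max_k k\binom nk=\lceil n/2\rceil M$. For $|A|\in J$ define the \emph{weight}
$$\lambda(A)=\frac{m(A)}{s(A)\,|A|\binom{n}{|A|}}.$$
Let $L_1$ be the total weight of the sets with $s(A)=1$, let $L_2$ be the total weight of the others, and put $L=L_1+L_2$.

\begin{thm}\label{lym}
We have $L_1+2L_2\leq 1+10w/n$.
\end{thm}

Put $\phi(A)=1/s(A)$. We will follow $\phi$ down a random chain. Roughly speaking, it falls from $1$ to $0$ when a moved point is deleted and it does not rise again. The next two observations bound the errors in this description. Let $a(A)$ be the number of sets $A'$ in the orbit of $A$ with $|A'\setminus A|=1$, and put $\delta(A)=a(A)/s(A)$. Then
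\begin{equation}\label{deltabound}
\delta(A)\leq\min\{1,\,n^2/s(A)\},\qquad\text{and }\delta(A)=0\text{ if }s(A)=1.
\end{equation}

\begin{obs}\label{moved}
For every $B\subseteq[n]$, at most $a(B)$ points $x\notin B$ are moved by $G_{B\cup\{x\}}$. In particular, if there is such a point then $s(B)\geq2$.
\end{obs}
\begin{proof}
If $g\in G_{B\cup\{x\}}$ moves $x$, then $Bg$ lies in the orbit of $B$ and $B\cup Bg=B\cup\{x\}$. So $Bg$ is counted by $a(B)$, and it determines $x$.
\end{proof}

We write $y_+=\max\{y,0\}$.

\begin{obs}\label{rise}
For every $k\geq1$,
$$\sum_{|A|=k}\ \sum_{x\in A}\big(\phi(A\setminus\{x\})-\phi(A)\big)_+\leq\sum_{|A|=k}\delta(A).$$
\end{obs}
\begin{proof}
Call a pair $(A,x)$ with $|A|=k$ and $x\in A$ a \emph{flag}. A local map $\alpha$ with domain $A$ sends it to the flag $(A\alpha,x\alpha)$. Let $\OO$ be an orbit of flags, of size $q$. The sets $A$ occurring in $\OO$ fill an orbit of some size $s\leq q$. The sets $A\setminus\{x\}$ all lie in a single orbit, of size $s'$ say.

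Let $z$ be the number of ordered pairs of distinct flags $(A,x),(A',x')\in\OO$ with $A\setminus\{x\}=A'\setminus\{x'\}$. By the Cauchy--Schwarz inequality, $z\geq q^2/s'-q$. So the contribution of $\OO$ to the left-hand side is
$$q\left(\frac1{s'}-\frac1s\right)_+\leq\left(\frac q{s'}-1\right)_+\leq\frac zq\leq\frac zs.$$
In every pair counted by $z$, the set $A'$ is counted by $a(A)$. Moreover $A$ and $A'$ determine $A\cap A'$, and hence both flags. Summing $z/s$ over all $\OO$ therefore gives at most $\sum_{|A|=k}a(A)/s(A)$.
\end{proof}

Let $x_1,\ldots,x_n$ be a uniformly random ordering of $[n]$ and put $C_k=\{x_1,\ldots,x_k\}$. Write $\phi_k=\phi(C_k)$ and $m_k=m(C_k)$. Let $e_k=1$ if $G_{C_k}$ moves $x_k$, and $e_k=0$ otherwise. Given $C_k,\ldots,C_n$, the point $x_k$ is uniform in $C_k$, so $e_k=1$ with conditional probability $m_k/k$. Hence
\begin{equation}\label{Lchain}
L=\sum_{k\in J}\frac{\E[\phi_km_k]}{k}=\E\sum_{k\in J}e_k\phi_k.
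\end{equation}

\begin{defin}
A level $k\in J$ is \textbf{clean} if $s(C_j)=1$ for all $k\leq j\leq k_1$. We write $V$ for the event that $e_k=1$ for some clean level $k$, and $\overline V$ for its complement.
\end{defin}

By Observation \ref{moved}, a clean level with $e_k=1$ must be the lowest clean level.

\begin{lemma}\label{telescope}
We have
$$L\leq 1-\frac12\Pr(\overline V)+\frac5n\sum_{k=k_0-1}^{k_1}\E\,\delta(C_k).$$
\end{lemma}
\begin{proof}
Sum the identity $e_k\phi_k=(\phi_k-\phi_{k-1})+e_k\phi_{k-1}+(1-e_k)(\phi_{k-1}-\phi_k)$ over $k\in J$. This gives
\begin{equation}\label{pointwise}
\sum_{k\in J}e_k\phi_k\leq 1-Z+\sum_{k\in J}\Big(e_k\phi_{k-1}+(\phi_{k-1}-\phi_k)_+\Big),
\end{equation}
where
$$Z=(1-\phi_{k_1})+\phi_{k_0-1}+\sum_{k\in J}(1-e_k)(\phi_k-\phi_{k-1})_+.$$
Every term of $Z$ is non-negative. We claim that $Z\geq1/2$ on $\overline V$. If no level is clean, then $\phi_{k_1}\leq1/2$. Otherwise let $k$ be the lowest clean level, so that $\phi_k=1$ and $e_k=0$. If $s(C_{k-1})\geq2$, then the $k$th term of the sum is at least $1/2$. If $s(C_{k-1})=1$, then $k=k_0$ and $\phi_{k_0-1}=1$. This proves the claim.

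Given $C_{k-1}$, the point $x_k$ is uniform outside $C_{k-1}$. So Observations \ref{moved} and \ref{rise} give, respectively,
$$\E[e_k\phi_{k-1}]\leq\frac{\E\,\delta(C_{k-1})}{n-k+1}\qquad\text{and}\qquad\E(\phi_{k-1}-\phi_k)_+\leq\frac{\E\,\delta(C_k)}{k}.$$
Both denominators are at least $2n/5$. The lemma follows by taking expectations in \eqref{pointwise} and using \eqref{Lchain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lym}]
Whether $k$ is clean depends only on $C_k,\ldots,C_n$, and a clean level has $s(C_k)=1$. Thus $\Pr(V)=\E\sum_{k\text{ clean}}m_k/k\leq L_1$. As $\delta\leq1$, Lemma \ref{telescope} gives $2L\leq1+L_1+10w/n$, which is the required inequality.
\end{proof}

\section{A sharper version of Theorem \ref{lym}}\label{sharpsection}

Theorem \ref{lym} is enough for counting, but in Theorem \ref{maingen} it would leave an error of order $\sqrt{n\log n}\,M$. To do better we note that generators are needed only for maps that do not already come from larger sets.

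\begin{defin}
A local map whose domain has $k$ points is \textbf{inherited} if it is a restriction of a product, possibly empty, of elements of $S$ whose domains have more than $k$ points. The inherited maps split each orbit into \textbf{inherited orbits}. Let $t(A)$ be the size of the inherited orbit of $A$, and let $H_A\leq G_A$ be the group of inherited maps from $A$ onto $A$. Let $\ell(A)$ be the largest $\ell$ for which there is a chain of subgroups $H_A=K_0<K_1<\cdots<K_\ell=G_A$.
\end{defin}

Note that $t(A)\leq s(A)$. For $\theta\in\{1/2,1\}$ put
$$r_\theta(A)=\min\{\theta m(A)+1,\ \ell(A)\},\qquad \rho_\theta(A)=\frac{r_\theta(A)}{s(A)}+2\left(\frac1{t(A)}-\frac1{s(A)}\right)\geq0.$$
If an orbit $\D$ splits into $c$ inherited orbits, then
\begin{equation}\label{orbitcost}
\sum_{A\in\D}\rho_\theta(A)\geq 2(c-1)+\min_{A\in\D}r_\theta(A).
\end{equation}
The first term on the right will pay for joining the inherited orbits, and the second for generating a group.

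\begin{thm}\label{sharp}
For $\theta\in\{1/2,1\}$ we have
$$\sum_{A\subseteq[n]}\rho_\theta(A)\leq\left(\frac{\theta n}2+O(\log n)\right)M.$$
\end{thm}

We need the following bound on chains of subgroups.

\begin{thm}[Cameron--Solomon--Turull \cite{cst}]\label{cst}
A chain of subgroups of $S_m$ has at most $3m/2$ strict inclusions.
\end{thm}

Call a clean level $k$ \emph{productive} if $\ell(C_k)>m_k/4$.

\begin{lemma}\label{productive}
Every maximal chain has $O(\log n)$ productive levels.
\end{lemma}
\begin{proof}
Regard each $G_A$ as a subgroup of $S_n$ that fixes the points outside $A$. If $k$ and $k-1$ are both clean, then $G_{C_k}$ fixes $x_k$ by Observation \ref{moved}, and so $G_{C_k}\leq H_{C_{k-1}}$. Hence for a clean level $k$ we have
$$H_{C_{k_1}}\leq G_{C_{k_1}}\leq H_{C_{k_1-1}}\leq\cdots\leq H_{C_k}\leq G_{C_k}.$$
By Theorem \ref{cst}, the sum $R_k=\sum_{j=k}^{k_1}\ell(C_j)$ is at most $3m_k/2$. Put $R_{k_1+1}=0$. If $k$ is productive, then $\ell(C_k)>R_k/6$, so $R_k\geq1$ and $R_k>\frac65R_{k+1}$. As $R_k\leq3n/2$, this happens at most $1+\log_{6/5}(3n/2)$ times.
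\end{proof}

The next lemma says that, once a moved point has been deleted, the orbits along the chain soon become too large to matter. Let $D$ be the number of levels $j\in J$ that are not clean and satisfy $t(C_j)\leq n^3$, and put
$$\kappa(m)=\min\{402,\ 3wm/n\}.$$

\begin{lemma}\label{growth}
We have
$$\E D\leq w\,\Pr(\overline V)+\E\sum_{k\text{ clean}}\kappa(m_k)+1.$$
\end{lemma}
\begin{proof}
Call $j\in J$ \emph{far} if the inherited orbit of $C_j$ contains a set $B\subseteq C_{k_1}$ with $|B\setminus C_j|\geq10$. Given $C_j$, the set $C_{k_1}\setminus C_j$ contains ten prescribed points with probability at most $(3w/n)^{10}$. So the expected number of far levels with $t(C_j)\leq n^3$ is at most $wn^3(3w/n)^{10}<1$.

On $\overline V$ we use $D\leq w$. On $V$, the levels that are not clean are those below the unique clean level $k$ with $e_k=1$. For $k\in J$, let $N_k$ be the number of levels $j\in J$ with $j<k$ that are not far. It remains to prove that, conditioned on any $C_k,\ldots,C_n$ for which $k$ is clean, we have $\E[e_kN_k]\leq\kappa(m)$, where $m=m_k$.

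The conditional probability that $e_k=1$ is $m/k\leq3m/n$, and $N_k\leq w$. This gives the bound $3wm/n$, and it settles the case $m<300$. Suppose that $m\geq300$, and condition also on $x_k$. It suffices to show that now $\E N_k\leq134n/m$.

The group $G_{C_k}$ has at most $m/2$ orbits on the $m$ points that it moves. By the orbit-counting lemma, some $g\in G_{C_k}$ moves at least $m/2$ points. A cycle of $g$ of length $c\geq2$ contains at least $c/3$ disjoint pairs of the form $\{y,yg\}$. So we can fix $p\geq m/6\geq50$ disjoint pairs of this form. If $C_j$ contains exactly one point of such a pair, then $yg$ lies in the symmetric difference of $C_j$ and $C_jg$. For $j<k$ the set $C_jg$ is contained in $C_{k_1}$ and lies in the inherited orbit of $C_j$. Thus $j$ is far whenever $C_j$ contains exactly one point from each of $20$ pairs.

Delete the points $x_k,x_{k-1},\ldots$ from $C_k$ one at a time. Mark a pair when its first point is deleted, until $22$ pairs have been marked. During this stage, every deletion after the first marks a new pair with conditional probability at least $2(p-21)/n\geq m/(6n)$. So the stage takes at most $1+132n/m$ deletions in expectation.

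Each of the first $w$ deletions removes the second point of a marked pair with conditional probability at most $66/n$. The probability that three or more of them do so is therefore at most $(66w/n)^3$. If at most two do so, then every level of $J$ reached after the marking stage is far. Consequently
\[
\E N_k\leq 1+\frac{132n}{m}+w\left(\frac{66w}{n}\right)^3\leq\frac{134n}{m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Since $\rho_\theta(A)\leq n+3$, the sets with $|A|\notin J$ contribute $o(M)$ by \eqref{tail}. The other sets contribute at most $\lceil n/2\rceil M\,\Sigma$, where
$$\Sigma=\sum_{k\in J}\frac{\E\,\rho_\theta(C_k)}{k}.$$
So we must show that $\Sigma\leq\theta+O(\log n/n)$.

Write $r_k=r_\theta(C_k)$. On a clean level $\rho_\theta(C_k)=r_k$ and $\phi_k=1$. On any other level of $J$ we have $\rho_\theta(C_k)\leq\theta\phi_km_k+2/t(C_k)$, and the terms $2/t(C_k)$ on these levels sum to at most $2D+1$. Using \eqref{Lchain} and $1/k\leq3/n$, we get
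$$\Sigma\leq\theta L+\frac3n(2\,\E D+1)+\E\sum_{k\text{ clean}}\frac{r_k-\theta m_k}{k}.$$
By \eqref{deltabound} and $t\leq s$, we have $\sum_{k=k_0-1}^{k_1}\delta(C_k)\leq D+1+w/n\leq D+2$. As $1/2\leq\theta\leq1$, Lemma \ref{telescope} now gives
$$\Sigma\leq\theta-\frac14\Pr(\overline V)+\frac{11\,\E D+13}{n}+\E\sum_{k\text{ clean}}\frac{r_k-\theta m_k}{k}.$$
Apply Lemma \ref{growth}. Since $11w/n<1/4$ and $1/n\leq1/k$, we obtain
$$\Sigma\leq\theta+\frac{24}{n}+\E\sum_{k\text{ clean}}\frac{r_k-\theta m_k+11\kappa(m_k)}{k}.$$
If a clean level $k$ is not productive, then $r_k\leq m_k/4$ and $11\kappa(m_k)\leq33wm_k/n\leq m_k/4$, so its term is at most $0$. If $k$ is productive, then its term is at most $(1+11\cdot402)/k=O(1/n)$. Lemma \ref{productive} finishes the proof.
\end{proof}

\section{Proofs of the main results}\label{mainsection}

We start with the lower bounds. Let $k=\lceil n/2\rceil$, and choose a subgroup $G_A\leq\Sym(A)$ for each of the $M$ sets $A$ of size $k$. Let $S$ consist of these groups and all partial permutations whose domains have fewer than $k$ points. A product of elements of $S$ has a domain of size $k$ only if all its factors lie in the same $G_A$. So $S$ is an inverse subsemigroup, and the following three bounds hold.
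\begin{itemize}
\item By Theorem \ref{rdt} there are at least $2^{k^2M/16}\geq2^{n^2M/64}$ choices for $S$.
\item If each $G_A$ is generated by $\lfloor k/2\rfloor$ disjoint transpositions, then $d(S)\geq\lfloor k/2\rfloor M\geq(n/4-1/2)M$.
\item Taking the $k-1$ adjacent transpositions of every $\Sym(A)$ gives an independent set of size at least $(n/2-1)M$.
\end{itemize}

For the upper bounds, let $S$ be any inverse subsemigroup and put $\EE=\{A:1_A\in S\}$. This family contains the domain of every element of $S$. If $A\in\EE$, then every local map with domain $A$ belongs to $S$, and the whole orbit of $A$ lies in $\EE$. Thus the orbits inside $\EE$ correspond to the $\mathcal D$-classes of $S$, and the groups $G_A$ with $A\in\EE$ are its maximal subgroups.

\begin{proof}[Proof of Theorem \ref{maincount}]
In each orbit $\D\subseteq\EE$ choose a base set $A$, and for every $B\in\D$ choose a map $u_B\in S$ from $A$ onto $B$. The elements of $S$ with domain in $\D$ are exactly the maps $u_B^{-1}gu_C$ with $B,C\in\D$ and $g\in G_A$.

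The \emph{frame} of $S$ consists of all the maps $u_B$ and, for each base set $A$, the set of points moved by $G_A$. For a given $B\subseteq[n]$ there are at most $n!+1$ options for $u_B$, including that it is absent. So the number of frames is at most
$$\big((n!+1)2^n\big)^{2^n}=2^{O(n^{3/2}M\log n)}.$$
The frame determines the sums
$$P=\sum_{A\in\EE}\frac{m(A)}{s(A)}\qquad\text{and}\qquad Q=\sum_{A\in\EE}\frac{m(A)^2}{s(A)}.$$
By Theorem \ref{rdt}, at most $2^{Q/16+\beta\sqrt nP}$ semigroups have a given frame. Theorem \ref{lym} and \eqref{tail} give $P=O(nM)$. Hence for every $q\geq0$,
\begin{equation}\label{countQ}
|\{S:Q\leq q\}|\leq2^{q/16+O(n^{3/2}M\log n)}.
\end{equation}
For $|A|\in J$ put
$$y(A)=\frac{4\,m(A)\,|A|\binom n{|A|}}{n^2M}\leq\left(\frac{2|A|}n\right)^2\leq1+O(w/n).$$
By \eqref{tail},
\begin{equation}\label{Qformula}
Q=\frac{n^2M}4\sum_{A\in\EE,\ |A|\in J}\lambda(A)y(A)+O(2^n).
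\end{equation}
Theorem \ref{lym} now gives $Q\leq(1+O(w/n))n^2M/4$ for every $S$, and the result follows from \eqref{countQ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typical}]
By \eqref{countQ} and the lower bound on $\iota(n)$, almost every $S$ has $Q\geq(1-n^{-1/3})n^2M/4$. Fix such an $S$. The sum in \eqref{Qformula} is then at least $1-o(1)$, so Theorem \ref{lym} gives $L=1+o(1)$ and $L_2=o(1)$.

Let $\A_\eps$ be the family of sets $A\in\EE$ with $s(A)=1$, $\big||A|-n/2\big|\leq\eps\sqrt n$ and $m(A)\geq(1/2-\eps)n$. We have to show that $|\A_\eps|=(1+o(1))M$. If $A$ violates one of the last two conditions, then $y(A)\leq1-c$ for some $c=c(\eps)>0$. It follows that the sets outside $\A_\eps$ have total weight $o(1)$.

For $A\in\A_\eps$ we have $\lambda(A)y(A)=4m(A)^2/(n^2M)\leq(1+o(1))/M$, so $|\A_\eps|\geq(1-o(1))M$. We also have $\lambda(A)\geq(1-2\eps-o(1))/M$. Applying these facts with a fixed $\eps'<\eps$ as well, we get $|\A_\eps\setminus\A_{\eps'}|=o(M)$ and $|\A_{\eps'}|\leq(1+o(1))M/(1-2\eps')$. Since $\eps'$ can be arbitrarily small, the proof is complete.
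\end{proof}

To generate the idempotents we use one more classical result.

\begin{thm}[Kleitman \cite{kleitman}]\label{kleitman}
A family of subsets of $[n]$ in which no member is the union of two other members has at most $(1+o(1))M$ members.
\end{thm}

Call $A\in\EE$ \emph{irreducible} if it is not the intersection of two other members of $\EE$. By Theorem \ref{kleitman}, applied to the complements, there are $O(M)$ irreducible sets.

\begin{proof}[Proof of Theorem \ref{maingen}]
(i) We build a generating set for $S$. First take $1_A$ for every irreducible $A$. By downward induction on $|A|$, these generate $1_A$ for all $A\in\EE$.

Next let $\D\subseteq\EE$ be an orbit that splits into $c$ inherited orbits. Take $c-1$ elements of $S$ with domains in $\D$ that join these inherited orbits into a tree, and take their inverses. Choose $A\in\D$ minimising $r_{1/2}(A)$, and take a smallest set of elements which, together with $H_A$, generates $G_A$. This set has at most $m(A)/2+1$ elements by Theorem \ref{mnw}, and at most $\ell(A)$ elements by minimality. By \eqref{orbitcost} and Theorem \ref{sharp}, the total number of elements taken is at most
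$$O(M)+\sum_{A\subseteq[n]}\rho_{1/2}(A)\leq\left(\frac n4+O(\log n)\right)M.$$

Let $T$ be the semigroup that they generate. Let $\D\subseteq\EE$ be an orbit of $k$-sets, with $A\in\D$ chosen as above, and assume inductively that $T$ contains all elements of $S$ whose domains have more than $k$ points. Then $T$ contains every inherited map with domain in $\D$. Hence it contains $G_A$, and it contains a map from $B$ onto $C$ for all $B,C\in\D$. Given $\alpha\in S$ from $B$ onto $C$, choose $u\in T$ from $B$ onto $A$ and $v\in T$ from $A$ onto $C$. Then $u^{-1}\alpha v^{-1}\in G_A$, so $\alpha=u(u^{-1}\alpha v^{-1})v\in T$. Therefore $T=S$.

(ii) Let $X$ be independent and let $S$ be the inverse subsemigroup that it generates. Consider an orbit $\D\subseteq\EE$ of $k$-sets for which $X_\D=\{x\in X:\dom x\in\D\}$ is non-empty, and suppose that $\D$ splits into $c$ inherited orbits. Let $Y$ be the set of elements of $X$ whose domains have more than $k$ points. Every element of $S$ whose domain has more than $k$ points is a word in $Y\cup Y^{-1}$.

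Write an element of $S$ with domain in $\D$ as a word in $X\cup X^{-1}$, and follow its domain along the word. Each letter either acts as an inherited map or belongs to $X_\D\cup X_\D^{-1}$. So some set $F\subseteq X_\D$ of $c-1$ elements joins the inherited orbits into a tree. If all members of $\D$ are irreducible and $F$ is empty, add one element of $X_\D$ to $F$. Such an addition is made for only $O(M)$ orbits.

Let $T$ be the inverse subsemigroup generated by $Y\cup F$. It contains $1_B$ for some $B\in\D$: either $F$ is non-empty, or some $B\in\D$ is the intersection of two larger members of $\EE$. Consequently $T$ contains a map from $B$ onto $C$ for all $B,C\in\D$, and it contains $H_B$ for all $B\in\D$.

Fix any $A\in\D$, and for each $B\in\D$ fix a map $u_B\in T$ from $A$ onto $B$. If $x\in X_\D\setminus F$ maps $B$ onto $C$, put $g_x=u_Bxu_C^{-1}\in G_A$, so that $x=u_B^{-1}g_xu_C$. Since $X$ is independent, $g_x$ does not lie in the group generated by $H_A$ and the elements $g_{x'}$ with $x'\neq x$. Theorem \ref{mnw} gives $|X_\D\setminus F|\leq m(A)$. Adjoining the elements $g_x$ to $H_A$ one at a time gives $|X_\D\setminus F|\leq\ell(A)$. Hence $|X_\D\setminus F|\leq r_1(A)$ for every $A\in\D$. Summing over the orbits and using \eqref{orbitcost} and Theorem \ref{sharp}, we conclude that
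\[
|X|\leq O(M)+\sum_{A\subseteq[n]}\rho_1(A)\leq\left(\frac n2+O(\log n)\right)M.\qedhere
\]
\end{proof}

\section{Concluding remarks}

The logarithm in Theorem \ref{maingen} enters only through Lemma \ref{productive}, and we expect that $O(\log n)$ can be replaced by $O(1)$. The construction of Section \ref{mainsection} is not exactly optimal. With $k=\lceil n/2\rceil$, one may add the idempotent $1_B$ for every set $B$ of size $k+1$. The result is still an inverse subsemigroup, and it needs at least $\lfloor k/2\rfloor M+\binom n{k+1}$ generators.

Since $\log n!$ is much smaller than the error term, Theorem \ref{maincount} also holds for conjugacy classes of inverse subsemigroups. Counting up to abstract isomorphism is a different matter. Kassabov--Tyburski--Wilson \cite{ktw} showed that $S_k$ has at least $2^{k^2/36-o(k^2)}$ isomorphism types of subgroups. The multiset of isomorphism types of maximal subgroups is an invariant of a semigroup, and $\log M!\leq nM$. So our construction yields at least $2^{(1/144-o(1))n^2M}$ isomorphism types. We do not know where between $1/144$ and $1/64$ the truth lies.

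Finally, Theorem \ref{lym} can be read without reference to semigroups. Let $S$ consist of all isomorphisms between induced subgraphs of a graph on $n$ vertices, and choose one induced subgraph of each isomorphism type. Then the numbers of vertices moved by the automorphism groups of these subgraphs sum to at most $(1/2+o(1))nM$. The same holds for induced substructures of any relational structure on $n$ points.

\end{document}
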